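# Large-scale regularity of every order for stationary Navier–Stokes flows over rough walls, without periodicity or the John condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higaki, Prange and Zhuge proved large-scale Lipschitz and $C^{1,\gamma}$ estimates for stationary Navier–Stokes flows over bumpy John boundaries, and $C^{2,\gamma}$ estimates over periodic ones, for $\gamma<1$. We prove large-scale $C^{k,1}$ estimates for every $k$, for solutions of any size, without periodicity, and with a better dependence on the size of the solution. We replace the John condition by a single-scale condition that is necessary and sufficient. It holds for all bumpy John domains and for all bounded graphs, however irregular. We also prove Liouville theorems of all orders for the Stokes system, and the Caccioppoli inequality in bumpy John domains.

## 1. Setting and results

### 1.1 Notation

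Let $d\ge2$. Write $x=(x',x_d)$, $\Sigma=\{x_d=0\}$, $Q_r(z)=z+(-r,r)^d$, $Q_r=Q_r(0)$ and $Q_r^\pm(z)=Q_r(z)\cap\{\pm x_d>0\}$. Put
$$\|f\|_r=\Big(|Q_r|^{-1}\int_{Q_r}|f|^2\Big)^{1/2}.$$

A *rough half-space* is any open set $\Omega$ with $\mathbb R^d_+\subset\Omega\subset\{x_d>-1\}$. Velocities are extended by zero outside $\Omega$.

For a cube $Q$, let $V(Q)=\{\varphi\in H^1_0(\Omega\cap Q)^d:\operatorname{div}\varphi=0\}$. Let $F\in L^2(Q)^{d\times d}$. We say that $u\in H^1(Q)^d$ *solves $S(F)$ in $Q$* if $\operatorname{div}u=0$, $\chi u\in H^1_0(\Omega\cap Q)^d$ for all $\chi\in C_c^\infty(Q)$, and
$$\int\nabla u:\nabla\varphi=\int F:\nabla\varphi\qquad\text{for all }\varphi\in V(Q).$$
This is the weak form of $-\Delta u+\nabla p=-\operatorname{div}F$ with the no-slip condition. A pressure $p\in L^2_{\rm loc}(\Omega\cap Q)$ exists by de Rham's theorem.

*Stokes solutions* correspond to $F=0$ and *Navier–Stokes solutions* to $F=u\otimes u$. An *entire* solution is a solution in every cube. A *flat* solution is a Stokes solution for $\Omega=\mathbb R^d_+$.

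A bounded open set $J$ is a *John domain* with constant $L$ if every $x\in J$ is joined to a fixed $x_0\in J$ by an $L$-Lipschitz curve $\xi:[0,|x-x_0|]\to J$ with $\xi(0)=x$ and $\operatorname{dist}(\xi(t),\partial J)\ge t/L$. As in [HPZ], $\Omega$ is a *bumpy John domain* if for all $z\in\Sigma$ and $r\ge1$ there is a John domain $J_r(z)$ with constant $L$ such that
$$\Omega\cap Q_r(z)\subset J_r(z)\subset\Omega\cap Q_{2r}(z).$$

Let $\mathcal H_j$ be the space of polynomial flat solutions that are homogeneous of degree $j$. Put $\mathcal P_k=\mathcal H_1\oplus\dots\oplus\mathcal H_k$ and $\mathcal P_0=\{0\}$. The $\mathcal H_j$-component of $P$ is denoted by $P_j$. Polynomial fields are always replaced by zero in $\{x_d<0\}$.

### 1.2 Previous results

Let $d=3$, and let $u$ be a Navier–Stokes solution in $Q_1$ for the domain $\varepsilon\Omega$, with $\|\nabla u\|_1\le M$. Higaki and Prange [HP] proved Lipschitz and $C^{1,\gamma}$ estimates at scales $r\ge\varepsilon$ when $\partial\Omega$ is a Lipschitz graph. Higaki, Prange and Zhuge [HPZ] proved the following for the velocity and the pressure, for all $\gamma<1$ and $\delta>0$.

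| Estimate | Domain | Bound |
|---|---|---|
| Lipschitz | bumpy John | $C(M+M^{4+\delta})$ |
| $C^{1,\gamma}$ | bumpy John | $Cr^\gamma(M+M^{4+2\gamma+\delta})$ |
| $C^{2,\gamma}$ | periodic bumpy John | $Cr^{1+\gamma}(M+M^{6+2\gamma+\delta})$ |

Higaki and Zhuge [HZ] then obtained $C^{k,1}$ estimates and Liouville theorems of all orders, for the *linear* Stokes system in *periodic* bumpy John domains.

To my knowledge these are the best known results. Both papers regard the John condition as essentially minimal for incompressible fluids, and it is assumed again in [HLZ]. For elliptic systems without a pressure it is not needed [Z].

### 1.3 New results

For $z\in\Sigma$ put
$$E(z,r)=\int_{Q_r(z)}|\nabla u|^2,\qquad e(z,r)=\int_{Q_r^-(z)}|\nabla u|^2 .$$
For $\ell\ge1$, let $\omega(\ell)$ be the supremum of $e(z,\ell)/E(z,2\ell)$ over all $z\in\Sigma$ and all nonzero Stokes solutions in $Q_{2\ell}(z)$.

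**Definition.** $\Omega$ is *$\ell$-admissible* if $\omega(\ell)\le\kappa:=10^{-d-2}$. It is *admissible* if this holds for some $\ell\ge1$.

In words: at one scale, only a small fraction of the dissipation can take place inside the rough layer.

Pressures are estimated on a set $D$. In general $D=\mathbb R^d_+$. If $\Omega$ is a bumpy John domain we may take $D=\Omega$, and the constants then also depend on $L$.

**Theorem 1 (Navier–Stokes).** Let $d=3$ and let $\Omega$ be $\ell$-admissible. There are entire solutions $(W_j[a],\Pi_j[a])$, $j\ge1$, of
$$-\Delta W_j+\nabla\Pi_j=-\operatorname{div}\sum_{i+m=j-1}W_i\otimes W_m\quad\text{in }\Omega,\tag{1}$$
depending polynomially on parameters $(a_1,\dots,a_j)\in\mathcal P_j$, with the following property.

Let $k\ge1$ and $0<\varepsilon\le\frac12$. Let $(u,p)$ be a Navier–Stokes solution in $Q_1$ for the domain $\varepsilon\Omega$, with $\|\nabla u\|_1\le M$. Then there are $c_0,c\in\mathbb R$ and $a\in\mathcal P_k$, with $|a_j|\le C(M+M^{2j+2})$, such that for all $r\in[\varepsilon,\frac12]$ and all $\gamma\in[0,1]$,
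$$\|\nabla u\|_r+\|1_{\varepsilon D}(p-c_0)\|_r\le C(M+M^4),\tag{2}$$
$$\Big\|\nabla\Big(u-\sum_{j=1}^k\varepsilon^jW_j[a](\tfrac\cdot\varepsilon)\Big)\Big\|_r+\Big\|1_{\varepsilon D}\Big(p-c-\sum_{j=1}^k\varepsilon^{j-1}\Pi_j[a](\tfrac\cdot\varepsilon)\Big)\Big\|_r\le Cr^{k-1+\gamma}\big(M+M^{2k+2+2\gamma}\big).\tag{3}$$
The constant $C$ depends only on $k$ and $\ell$.

**Theorem 2 (the class of walls).**

1. Every bumpy John domain is $\ell$-admissible with $\ell=\ell(d,L)$.
2. For every upper semicontinuous $g:\mathbb R^{d-1}\to[-1,0]$, the set $\{x_d>g(x')\}$ is $\ell$-admissible with $\ell=\ell(d)$.
3. Admissibility is necessary. Let $d=3$ and $\sigma<\frac12$. Suppose that $\|\nabla u\|_\varepsilon\le C_0\varepsilon^{-\sigma}\|\nabla u\|_1$ for all $z\in\Sigma$, all $\varepsilon\le\frac12$, and all Navier–Stokes solutions in $Q_1$ for $\varepsilon(\Omega-z)$ with $\|\nabla u\|_1\le1$. Then $\Omega$ is admissible.
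4. There is a connected rough half-space in $\mathbb R^3$ that is not admissible.

Hence (2) holds uniformly along the wall if and only if $\Omega$ is admissible. In that case the estimates of all orders hold.

**Theorem 3 (Stokes).** Let $d\ge2$ and let $\Omega$ be $\ell$-admissible. There is an injective linear map $T$ from $\bigcup_k\mathcal P_k$ to entire Stokes solutions with
$$\|\nabla(TP-P)\|_r\le Cr^{-1/2}\|\nabla P\|_r\qquad(P\in\mathcal P_k,\ r\ge1).\tag{4}$$
If $k\ge1$, $R\ge2$ and $(u,p)$ is a Stokes solution in $Q_R$, there are $P\in\mathcal P_k$ and $c\in\mathbb R$ such that
$$\|\nabla(u-TP)\|_r+\|1_D(p-\pi_P-c)\|_r\le C(r/R)^k\|\nabla u\|_R\qquad(1\le r\le R/2).\tag{5}$$
Here $\pi_P$ is a pressure of $TP$, and $C=C(d,k,\ell)$. The entire Stokes solutions with $\liminf_{R\to\infty}R^{-k}\|\nabla u\|_R=0$ are exactly the elements of $T\mathcal P_k$. This space has dimension $d\binom{k+d-2}{d-1}-1$.

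**Theorem 4 (Caccioppoli inequality).** If $\Omega$ is a bumpy John domain, $r\ge1$, and $u$ is a Stokes solution in $Q_{4r}$, then $\|\nabla u\|_r\le C(d,L)\,r^{-1}\|u\|_{4r}$.

**What is new.** The fields $W_1$ and $W_2$ are Stokes solutions of linear and quadratic growth, that is, the building blocks of [HPZ]. So Theorem 1 with $k\le2$, together with Poincaré's inequality, contains the three estimates in the table. Beyond that:

- Periodicity is removed. For $k\ge2$ this is new even for the Stokes system.
- The nonlinear problem is treated to every order. The convective term enters the correctors (1) from $j=3$ on.
- The John condition is replaced by a necessary and sufficient one. It allows outward cusps and arbitrarily thin crevices in a graph.
- The loss $\delta$ is removed, and the endpoint $\gamma=1$ is reached.
- Theorem 4 answers the question left open in [HPZ, Appendix A] and [HZ, Remark 1.5].

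Without the John condition, I claim no estimate for the pressure *inside* the rough layer.

**Method.** Section 3 rests on two observations. First, in the rough layer it suffices to solve the divergence equation with the loss of one derivative. Second, smallness of $\omega$ at one scale improves itself to $\omega(R)\le C/R$. Section 4 uses excess decay [AS, HPZ] and builds the correctors of order $k+1$ from regularity of order $k$. That induction is modelled on stochastic homogenization [FO; AKM, Chapter 3].

## 2. Tools

**Poincaré and Sobolev inequalities.** Let $R\ge2$, and let $f,g\in H^1(Q_R)$ vanish in $\{x_d<-1\}$. For $1\le r\le R$ we have $\|f\|_r\le Cr\|\nabla f\|_r$. If $d=3$, the embedding $H^1\subset L^4$ gives
$$\|f\otimes g\|_r\le Cr^2\|\nabla f\|_r\|\nabla g\|_r.\tag{6}$$

**Flat solutions.** A flat solution $h$ in $Q_r$ is smooth up to $\Sigma$, and so is its pressure [G, Chapter IV]. Moreover
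$$\sup_{Q^+_{r/2}}|\nabla^jh|\le C_jr^{1-j}\|\nabla h\|_r\qquad(j\ge1).\tag{7}$$
Its Taylor polynomial of degree $k$ at $0$ belongs to $\mathcal P_k$.

**Divergence and pressure.** Let $J$ be a John domain, for example a half-cube. Every $f\in L^2(J)$ of mean zero equals $\operatorname{div}w$ for some $w\in H^1_0(J)^d$ with $\|\nabla w\|_{L^2}\le C(d,L)\|f\|_{L^2}$ [ADM, Theorem 4.1].

Put $\operatorname{osc}(\pi,r)=\inf_c\|1_D(\pi-c)\|_r$. Let $v$ solve $S(F)$ in $Q_{2r}$, $r\ge1$, with pressure $\pi$. Duality on $Q_r^+$, or on $J_r(0)$, gives for every constant matrix $B$
$$\operatorname{osc}(\pi,r)\le C\|1_D(\nabla v-F-B)\|_{2r}.\tag{8}$$
If $c$ is the mean of $\pi$ over $D\cap Q_1$, comparing means on dyadic cubes gives
$$\|1_D(\pi-c)\|_r\le C\sum_{i\ge0,\ 2^{-i}r\ge1}\operatorname{osc}(\pi,2^{-i}r).\tag{9}$$

**Lemma 5.** Let $G$ be a polynomial matrix field, homogeneous of degree $j-1\ge0$.

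(a) There are homogeneous polynomials $P,q$, of degrees $j$ and $j-1$, with $-\Delta P+\nabla q=-\operatorname{div}G$ and $\operatorname{div}P=0$ in $\mathbb R^d_+$, and $P=0$ on $\Sigma$. Also $\dim\mathcal P_k=d\binom{k+d-2}{d-1}-1$ for $k\ge1$.

(b) In any rough half-space, any such $P$ is an entire solution of $S(G+G^\flat)$ for some $G^\flat$ with $\|G^\flat\|_r\le Cr^{j-3/2}$ for $r\ge1$. The constant does not depend on $\Omega$.

*Proof.* (a) Write $P=\sum_nP^n(x')x_d^n/n!$, and expand $q$ and $f=-\operatorname{div}G$ in the same way. Let primes denote horizontal components. The system becomes $P^0=0$ and
$$P_d^{n+1}=-\nabla'\cdot (P^n)',\quad (P^{n+2})'=\nabla'q^n-\Delta'(P^n)'-(f^n)',\quad q^{n+1}=P_d^{n+2}+\Delta'P_d^n+f_d^n .$$
The $d$ scalar polynomials in $(P^1)'$ and $q^0$ can be prescribed freely, homogeneous of degree $j-1$. They determine all other coefficients. The recursion terminates because the degrees decrease.

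For $G=0$, counting the free data for $j\le k$ gives $d\binom{k+d-2}{d-1}$. We subtract one for the constant pressure.

(b) The matrix $\nabla P-G-qI$ is divergence-free in $\mathbb R^d_+$. Let $\tau(x')$ be its last column at $x_d=0^+$. For $\varphi\in V(Q)$,
$$\int(\nabla P-G):\nabla\varphi=-\int_\Sigma\tau\cdot\varphi=-\int_{\{-1<x_d<0\}}\tau(x')\cdot\partial_d\varphi .$$
Take $G^\flat=-1_{\{-1<x_d<0\}}\,\tau\otimes\mathbf e_d$, and note that $|\tau|\le C|x'|^{j-1}$. ∎

## 3. Admissible walls

### 3.1 Approximation by flat solutions

**Lemma 6.** Let $\Omega$ be any rough half-space, $z\in\Sigma$, and $u$ a Stokes solution in $Q_r(z)$. There is a flat solution $h$ in $Q_r(z)$ with $\int_{Q_r(z)}|\nabla(u-h)|^2\le76\,e(z,r)$.

*Proof.* Define a reflected field $b$ on $Q_r^+(z)$ by
$$b'(x)=3u'(x',-x_d)-2u'(x',-x_d/2),\qquad b_d(x)=-3u_d(x',-x_d)+4u_d(x',-x_d/2).$$
Then $\operatorname{div}b=0$ and $b=u$ on $\Sigma$. Also $\int|\nabla b|^2\le(3+4\sqrt2)^2e(z,r)\le75\,e(z,r)$.

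Let $v$ minimize the Dirichlet integral among divergence-free fields in $b+H^1_0(Q_r^+(z))^d$. Put $h=u-v$ in $Q_r^+(z)$ and $h=0$ in $Q_r^-(z)$. Then $h$ is a flat solution, and
$$\int|\nabla(u-h)|^2=e(z,r)+\int|\nabla v|^2\le76\,e(z,r).\qquad∎$$

**Proposition 7.** If $\Omega$ is $\ell$-admissible, then $\omega(R)\le C(d)\ell/R$ for all $R\ge1$.

*Proof.* First let $r\ge3\ell$, and let $u$ be a Stokes solution in $Q_{4r}(z)$. Consider the cubes $Q_\ell(y)$, $y\in2\ell\mathbb Z^{d-1}\times\{0\}$, that meet $Q_r(z)$. Up to a null set they cover $Q_r^-(z)\cap\Omega$. Their doubles lie in $Q_{2r}(z)\cap\{x_d<2\ell\}$ and overlap at most $2^{d-1}$ times. So
$$e(z,r)\le2^{d-1}\kappa\int_{Q_{2r}(z)\cap\{x_d<2\ell\}}|\nabla u|^2 .$$
Take $h$ from Lemma 6 in $Q_{4r}(z)$. By (7), $|\nabla h|^2\le Cr^{-d}E(z,4r)$ on $Q_{2r}(z)$. Therefore
$$e(z,r)\le152\cdot2^{d-1}\kappa\,e(z,4r)+C\frac\ell r E(z,4r).\tag{10}$$

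Now let $u$ be a Stokes solution in $Q_{2R}$; other centres follow by translation. We claim that for $R\le s<t\le2R$,
$$e(0,s)\le\tfrac14e(0,t)+\frac{C\ell}{t-s}E(0,2R).\tag{11}$$
If $t-s<15\ell$, this is trivial. Otherwise put $r=(t-s)/5$, and sum (10) over the points $z\in2r\mathbb Z^{d-1}\times\{0\}$ for which $Q_r(z)$ meets $Q_s$. The cubes $Q_{4r}(z)$ lie in $Q_t$ and overlap at most $4^{d-1}$ times. Since $152\cdot8^{d-1}\kappa<\frac14$, (11) follows.

Iterating (11) along $t_i=2R-2^{-i}R$ gives
$$e(0,R)\le C\frac\ell R E(0,2R)\sum_{i\ge0}4^{-i}2^{i+1}.\qquad∎$$

**Corollary 8.** Let $\Omega$ be $\ell$-admissible, and let $u$ solve $S(F)$ in $Q_r$, $r\ge2$. There is a flat solution $h$ in $Q_{r/2}$ with
$$\|\nabla(u-h)\|_{r/2}\le C\big(r^{-1/2}\|\nabla u\|_r+\|F\|_r\big).$$

*Proof.* By the Riesz theorem, some $u_0\in V(Q_r)$ solves $S(F)$, with $\|\nabla u_0\|_r\le\|F\|_r$. Apply Lemma 6 and Proposition 7 to the Stokes solution $u-u_0$. ∎

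### 3.2 A geometric criterion

For $K\ge2$ consider the following property.

**(D$_K$)** For all $z\in\Sigma$ and $f\in H^1_0(\Omega\cap Q_2(z))$ there is $w\in H^1_0(\Omega\cap Q_K(z))^d$ with $\operatorname{div}w=f$ in $\{x_d<0\}$ and $\|\nabla w\|_{L^2}\le K\|\nabla f\|_{L^2}$.

The bound involves $\nabla f$, where the Bogovskii estimate would have $f$.

**Proposition 9.** (D$_K$) implies $\ell$-admissibility with $\ell=\ell(d,K)$.

*Proof.* Constants depend on $d$ and $K$.

*Step 1: a weak Caccioppoli inequality.* Let $y\in\Sigma$ and $\rho\ge4K$, and let $u$ be a Stokes solution in $Q=Q_{2\rho}(y)$. Choose $\eta\in C_c^\infty(Q_{3\rho/2}(y))$ with $\eta\ge0$, $\eta=1$ on $Q_\rho(y)$, and $|\nabla^j\eta|\le C\rho^{-j}$ for $j\le2$. Put $f=u\cdot\nabla\eta=\operatorname{div}(\eta u)$.

Let $\chi_z\in C_c^\infty(Q_2(z))$, $z\in\mathbb Z^{d-1}\times\{0\}$, be translates of one function, with $\sum\chi_z=1$ on $\{-1\le x_d\le0\}$. If $\chi_zf\neq0$, then $Q_K(z)\subset Q$. For such $z$, Poincaré's inequality in $Q_2(z)$ gives
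$$\|\nabla(\chi_zf)\|_{L^2}\le C\rho^{-1}\|\nabla u\|_{L^2(Q_2(z))}.$$
Apply (D$_K$) to each $\chi_zf$ and add the results. By bounded overlap we obtain $w\in H^1_0(\Omega\cap Q)^d$ with
$$\operatorname{div}w=f\ \text{ in }\{x_d<0\},\qquad\|\nabla w\|_{L^2}\le C\rho^{-1}\|\nabla u\|_{L^2(Q)}.$$

The function $\operatorname{div}(\eta u-w)$ has mean zero and vanishes outside $Q^+$. So it equals $\operatorname{div}\tilde w$ for some $\tilde w\in H^1_0(Q^+)^d$ with
$$\|\nabla\tilde w\|_{L^2}\le C\rho^{-1}\|u\|_{L^2(Q)}+C\|\nabla w\|_{L^2}.$$
Testing the equation with $\eta u-w-\tilde w\in V(Q)$ gives
$$E(y,\rho)\le C\rho^{-1}\|u\|_{L^2(Q)}\|\nabla u\|_{L^2(Q)}+C\rho^{-1}\|\nabla u\|^2_{L^2(Q)}.\tag{12}$$

*Step 2: choice of scale.* Let $n$ be an integer with $2^n\ge4K$, and put $\ell=4^{n+1}$. Let $u$ be a Stokes solution in $Q_{2\ell}(z)$, and write $E=E(z,2\ell)$.

For $\rho=2^i$ with $n<i\le2n$, sum (12) over the points $y\in2\rho\mathbb Z^{d-1}\times\{0\}$ for which $Q_\rho(y)$ meets $Q_\ell(z)$. The Cauchy–Schwarz inequality yields
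$$e(z,\ell)\le C\,I(\rho)^{1/2}E^{1/2}+C2^{-n}E,\qquad I(\rho)=\rho^{-2}\int_{Q_{2\ell}(z)\cap\{x_d<2\rho\}}|u|^2 .$$
By Hardy's inequality on vertical lines,
$$\sum_{i\ge0}I(2^i)\le C\int_{Q_{2\ell}(z)\cap\{x_d>-1\}}\frac{|u|^2}{(1+x_d)^2}\le CE .$$
So one of our $n$ values of $\rho$ has $I(\rho)\le CE/n$. Hence $\omega(4^{n+1})\le Cn^{-1/2}$, which is at most $\kappa$ for large $n$. ∎

### 3.3 Proof of Theorem 2

*Part 1.* Let $\phi\in C_c^\infty(Q_1^+(z))$ be the translate of a fixed function with integral one. Solve $\operatorname{div}w=f-\phi\int f$ in $J_2(z)$. This gives (D$_K$) with $K=K(d,L)$.

*Part 2.* Fix a smooth $\zeta$ with $\zeta=1$ on $(-\infty,0]$ and $\zeta=0$ on $[1,\infty)$. For $f\in C_c^\infty(\Omega\cap Q_2(z))$ put
$$w(x)=\zeta(x_d)\Big(\int_{-\infty}^{x_d}f(x',t)\,dt\Big)\mathbf e_d .$$
Since $\Omega+t\mathbf e_d\subset\Omega$ for $t\ge0$, the field $w$ has compact support in $\Omega\cap Q_2(z)$. Also $\operatorname{div}w=f$ in $\{x_d<0\}$, and $\|\nabla w\|_{L^2}\le C\|\nabla f\|_{L^2}$. By density, (D$_K$) holds with $K=K(d)$.

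*Part 3.* Let $v$ be a Stokes solution in $Q_1$ for $\varepsilon(\Omega-z)$. For small $s>0$, the contraction principle in $V(Q_1)$ and the embedding $H^1\subset L^4$ give a Navier–Stokes solution $sv+w_s$ with $\|\nabla w_s\|_1=O(s^2)$. Letting $s\to0$ shows that $v$ satisfies the assumed estimate.

Put $\ell=1/\varepsilon$. After rescaling, this says that $E(z,1)\le C\ell^{2\sigma-3}E(z,\ell)$ for all Stokes solutions in $Q_\ell(z)$. For $y\in\Sigma$, cover $Q^-_\ell(y)\cap\Omega$ by $C\ell^2$ cubes $Q_1(z)$ with $z\in\Sigma\cap Q_\ell(y)$. We get $\omega(\ell)\le C\ell^{2\sigma-1}$, which tends to $0$.

*Part 4.* Join $\mathbb R^3_+$ to the pipe $\{x_2^2+(x_3+\frac12)^2<\frac1{16}\}$ by one vertical shaft near $x_1=0$. Take $z=(z_1,0,0)$ so far away that $Q_{2\ell}(z)$ misses the shaft. The Poiseuille flow $(\frac1{16}-x_2^2-(x_3+\frac12)^2)_+\mathbf e_1$ is a Stokes solution in this cube, with $e(z,\ell)=\frac12E(z,2\ell)$. So $\omega(\ell)\ge\frac12$ for all $\ell\ge1$. ∎

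## 4. Linear theory

In Sections 4 and 5, $\Omega$ is $\ell$-admissible and constants depend on $d,k,\ell$. By scaling and equivalence of norms,
$$\|\nabla P\|_r\simeq\sum_{j\le k}r^{j-1}|P_j|\qquad(P\in\mathcal P_k).\tag{13}$$

**Proposition 10.** The following hold for every $k\ge0$.

**(T$_k$)** There is a linear map $T$ from $\mathcal P_k$ to entire Stokes solutions that satisfies (4) and extends the map of the previous order.

**(R$_k$)** Let $u$ solve $S(F)$ in $Q_R$, $R\ge2$. Assume $\|\nabla u\|_R\le N$ and $\|F\|_r\le N(r/R)^{k-1/2}$ for $1\le r\le R$. Then there is $P\in\mathcal P_k$ with $|P_j|\le CNR^{1-j}$ and
$$\|\nabla(u-TP)\|_r\le CN(r/R)^{k-1/2}\qquad(1\le r\le R).$$

**(E$_k$)** If $\|F\|_r\le r^{k-1/2}$ for all $r\ge1$, there is an entire solution $v$ of $S(F)$ with $\|\nabla v\|_r\le Cr^{k-1/2}$ for all $r\ge1$.

*Proof.* (T$_0$) is trivial. We prove (T$_k$) ⇒ (R$_k$) ⇒ (E$_k$) ⇒ (T$_{k+1}$).

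*Proof of (R$_k$).* Let $\Phi(r)=\min_{P\in\mathcal P_k}\|\nabla(u-TP)\|_r$, and let $P^{(r)}$ be a minimizer. Let $\theta\le\frac14$ and $\theta^{-1}\le r\le R$. Corollary 8, applied to $u-TP^{(r)}$, gives a flat solution $h$ with
$$\|\nabla(u-TP^{(r)}-h)\|_{r/2}\le C\big(r^{-1/2}\Phi(r)+\|F\|_r\big),\qquad\|\nabla h\|_{r/2}\le C\big(\Phi(r)+\|F\|_r\big).$$
Let $P$ be the Taylor polynomial of $h$ of degree $k$. By (7) and (4),
$$\|\nabla(h-TP)\|_{\theta r}\le C\big(\theta^k+(\theta r)^{-1/2}\big)\|\nabla h\|_{r/2}.$$
Therefore
$$\Phi(\theta r)\le C\big(\theta^k+\theta^{-d/2}r^{-1/2}\big)\Phi(r)+C\theta^{-d/2}\|F\|_r .$$
Fix $\theta$ small, and then $r_0\ge\theta^{-1}$ large, so that
$$\Phi(\theta r)\le\tfrac12\theta^{k-1/2}\Phi(r)+C\|F\|_r\qquad(r_0\le r\le R).\tag{14}$$
No hypothesis on the size of $F$ has been used so far. By (4) we may also assume
$$\tfrac12\|\nabla P\|_r\le\|\nabla TP\|_r\le2\|\nabla P\|_r\qquad(P\in\mathcal P_k,\ r\ge r_0).\tag{15}$$

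If $R<r_0$, take $P=0$. Otherwise iterate (14) from $r=R$, and use $\Phi(s)\le(r/s)^{d/2}\Phi(r)$ for the remaining scales $s\le r$. This gives
$$\Phi(r)\le CN(r/R)^{k-1/2}\qquad(1\le r\le R).$$

It remains to find one polynomial that works at all scales. Choose $s_0\in[r_0,2r_0)$ such that $R$ is one of the numbers $s_i=2^is_0$. By (13) and (15), for $s_i<s_n\le R$,
$$\|\nabla T(P^{(s_{i+1})}-P^{(s_i)})\|_{s_n}\le C\Big(\frac{s_n}{s_i}\Big)^{k-1}\big(\Phi(s_i)+\Phi(s_{i+1})\big)\le CN\Big(\frac{s_n}R\Big)^{k-1/2}2^{-(n-i)/2}.$$
Summing over $i<n$ shows that $P=P^{(s_0)}$ satisfies the required estimate at every $s_n\le R$, hence for all $r\in[1,R]$. At $r=R$ it gives $\|\nabla TP\|_R\le CN$. Then (13) and (15) give $|P_j|\le CNR^{1-j}$.

*Proof of (E$_k$).* For $R\ge2$, let $u_R\in V(Q_R)$ solve $S(F)$. Then $\|\nabla u_R\|_R\le R^{k-1/2}$. Apply (R$_k$) with $N=R^{k-1/2}$. We get a solution $v_R=u_R-TP$ of $S(F)$ in $Q_R$ with $\|\nabla v_R\|_r\le Cr^{k-1/2}$ for $1\le r\le R$.

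By Poincaré's inequality, a subsequence converges weakly in $H^1_{\rm loc}$ as $R\to\infty$. All conditions in the definition of a solution pass to weak limits, and so does the bound.

*Proof of (T$_{k+1}$).* Let $P$ belong to a fixed basis of $\mathcal H_{k+1}$. By Lemma 5(b) with $G=0$, it solves $S(G^\flat)$ with $\|G^\flat\|_r\le Cr^{k-1/2}$. Let $v$ be the solution of $S(G^\flat)$ given by (E$_k$). Set $TP=P-v$ and extend linearly. Then (4) follows from (13). ∎

**Proof of Theorem 3.** Injectivity of $T$ follows from (15).

Apply (R$_{k+1}$) with $F=0$ and $N=\|\nabla u\|_R$. The top component of the resulting polynomial satisfies $\|\nabla TP_{k+1}\|_r\le CN(r/R)^k$. Dropping it gives the velocity bound in (5) for $1\le r\le R$. The pressure bound follows from (8) and (9).

Suppose that $u$ is entire and $R^{-k}\|\nabla u\|_R\to0$ along a sequence. Then (5) gives $P^{n}\in\mathcal P_k$ with $\|\nabla(u-TP^{n})\|_r\to0$ for each $r\ge1$. By (15), $P^{n}$ converges to some $P$, and $u=TP$. The converse follows from (4). The dimension was computed in Lemma 5. ∎

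## 5. Proof of Theorem 1

Now $d=3$.

### 5.1 Nonlinear correctors

Fix a basis of each $\mathcal H_i$, and give the coordinates of $a_i\in\mathcal H_i$ the weight $i+1$. For each nonconstant monomial $a^\alpha$ of weight $j+1$ we construct a field $W_\alpha$ and a homogeneous polynomial $P_\alpha$ of degree $j$ such that
$$\|\nabla(W_\alpha-P_\alpha)\|_r\le Cr^{j-3/2},\qquad\text{hence}\qquad\|\nabla W_\alpha\|_r\le Cr^{j-1}\qquad(r\ge1).\tag{16}$$
The construction is by induction on the degree of the monomial.

If $a^\alpha$ is a single coordinate, let $P_\alpha$ be the corresponding basis element and put $W_\alpha=TP_\alpha$.

Otherwise put
$$F_\alpha=\sum W_{\beta}\otimes W_{\beta'},\qquad G_\alpha=\sum P_\beta\otimes P_{\beta'},$$
where the sums run over all nonzero $\beta,\beta'$ with $\beta+\beta'=\alpha$. Since weights add, $G_\alpha$ is homogeneous of degree $j-1$. By (6) and the induction hypothesis, $\|F_\alpha-G_\alpha\|_r\le Cr^{j-3/2}$.

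Let $P_\alpha$ and $G_\alpha^\flat$ be given by Lemma 5 for $G_\alpha$. Let $v$ be the solution of $S(F_\alpha-G_\alpha-G^\flat_\alpha)$ given by (E$_{j-1}$). Then $W_\alpha=P_\alpha+v$ is an entire solution of $S(F_\alpha)$, and it satisfies (16).

Let $\Pi_\alpha$ be a pressure of $W_\alpha$. Summing over the monomials of weight $j+1$, define
$$W_j[a]=\sum a^\alpha W_\alpha,\qquad\Pi_j[a]=\sum a^\alpha\Pi_\alpha .$$
These solve (1). Put $U_k[a]=\sum_{j=1}^kW_j[a]$ and $U_0=0$. The part of $U_k[a]$ that is linear in $a\in\mathcal P_k$ is $Ta$.

If $u$ is a Navier–Stokes solution, then $u-U_k[a]$ solves $S(F_k[a])$, where
$$F_k[a]=u\otimes u-\sum_{i+m\le k-1}W_i[a]\otimes W_m[a].$$

For $R>0$ and $0<\mu\le1$ write
$$A=\mu R^{-2},\qquad t=r/R,\qquad\text{so that}\quad r^2A\le t^2 .$$
If $|a_i|\le CAR^{1-i}=C\mu R^{-i-1}$ for all $i$, then $|a^\alpha|\le C\mu R^{-j-1}$ for monomials of weight $j+1$. By (16),
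$$\|\nabla W_j[a]\|_r\le CAt^{j-1}\qquad(r\ge1).\tag{17}$$

### 5.2 Small solutions

**Proposition 11.** There is $\mu_0=\mu_0(\ell)\in(0,1]$ with the following property. Let $R\ge2$ and $\mu\le\mu_0$. Let $u$ be a Navier–Stokes solution in $Q_R$ with $\|\nabla u\|_R\le A$. Then for each $k\ge1$ there is $a\in\mathcal P_k$ with $|a_j|\le CAR^{1-j}$ and
$$\|\nabla(u-U_k[a])\|_r+\|F_k[a]\|_r\le CAt^k\qquad(1\le r\le R).$$

*Proof.* We first show, by induction on $k\ge0$, that there is $a\in\mathcal P_k$ with
$$|a_j|\le CAR^{1-j},\qquad\|\nabla(u-U_k[a])\|_r\le CAt^{k-1/2}\quad(1\le r\le R).\tag{I$_k$}$$

*The case $k=0$.* Here $\Phi(r)=\|\nabla u\|_r$. By (14) and (6),
$$\Phi(\theta r)\le\big(\tfrac12\theta^{-1/2}+C_*r^2\Phi(r)\big)\Phi(r)\qquad(r_0\le r\le R).$$
Take $\mu_0=\min\{1,1/(2C_*)\}$. If $r^2\Phi(r)\le\mu_0$, then $\Phi(\theta r)\le\theta^{-1/2}\Phi(r)$, and so $(\theta r)^2\Phi(\theta r)\le\mu_0$. Iterating from $r=R$ gives (I$_0$).

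*The source term.* Let $a$ satisfy (I$_k$), and regard it as an element of $\mathcal P_{k+1}$. With $w=u-U_k[a]$,
$$F_{k+1}[a]=w\otimes w+w\otimes U_k+U_k\otimes w+\sum_{i,m\le k,\ i+m\ge k+1}W_i\otimes W_m .$$
By (6) and (17), for $1\le r\le R$,
$$\|F_{k+1}[a]\|_r\le CAt^2\big(t^{2k-1}+t^{k-1/2}+t^{k-1}\big)\le CAt^{k+1}.\tag{18}$$

*The inductive step.* Let $r_0$ now be the radius in (15) for the order $k+1$. If $R<r_0$, then (I$_{k+1}$) holds with zero parameters. So assume $R\ge r_0$.

The field $v=u-U_{k+1}[a]$ solves $S(F_{k+1}[a])$. By (I$_k$) and (17), $\|\nabla v\|_r\le CAt^{k-1/2}$. By (18) and (R$_{k+1}$), there is $b\in\mathcal P_{k+1}$ with
$$|b_j|\le CAR^{1-j},\qquad\|\nabla(v-Tb)\|_r\le CAt^{k+1/2}.$$
Evaluating the bounds on $v$ and $v-Tb$ at $r=r_0$ gives in addition
$$|b|\le C\|\nabla Tb\|_{r_0}\le CAR^{1/2-k}.$$

Replacing $a$ by $a+b$ also changes the nonlinear part of $U_{k+1}$. The change is
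$$Z=U_{k+1}[a+b]-U_{k+1}[a]-Tb=\sum\big((a+b)^\alpha-a^\alpha\big)W_\alpha,$$
summed over the monomials of degree at least two and weight at most $k+2$. We have $|a|+|b|\le CA\le CR^{-2}$. So (16) and $t\ge1/R$ give
$$\|\nabla Z\|_r\le CR^{-2}|b|\,r^k\le CAR^{-3/2}t^k\le CAt^{k+1/2}.$$
Since $u-U_{k+1}[a+b]=v-Tb-Z$, the parameter $a+b$ satisfies (I$_{k+1}$).

*Conclusion.* Take $a$ satisfying (I$_{k+1}$). By (17),
$$\|\nabla(u-U_k[a])\|_r\le CAt^k,\qquad\|\nabla(u-U_{k-1}[a])\|_r\le CAt^{k-1}.$$
The second bound shows that $(a_1,\dots,a_{k-1})$ satisfies (I$_{k-1}$). So (18) gives $\|F_k[a]\|_r\le CAt^k$. Neither $U_k$ nor $F_k$ involves $a_{k+1}$, which we discard. ∎

### 5.3 Solutions of any size

Let $(u,p)$ be as in Theorem 1, with $M>0$. Put
$$\lambda=\min\{1,\mu_0^2M^{-2}\},\qquad\mu=\lambda^{1/2}M\le\mu_0,\qquad R=\lambda/\varepsilon .$$
Replace $(u,p)$ by $(\varepsilon u(\varepsilon\,\cdot),\varepsilon^2p(\varepsilon\,\cdot))$, keeping the same letters. This is a Navier–Stokes solution in $Q_{1/\varepsilon}$ for $\Omega$. With $A$ and $t$ as above, the hypothesis and (6) give
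$$\|\nabla u\|_r\le\varepsilon^2M(\varepsilon r)^{-3/2}=At^{-3/2},\qquad\|u\otimes u\|_r\le CAt^{-1}\qquad(1\le r\le1/\varepsilon).\tag{19}$$

*Velocity.* If $R\ge2$, let $\tilde a$ be given by Proposition 11. If $R<2$, let $\tilde a=0$. Put $\psi(t)=t^{k-1}\min\{t,1\}$. Then
$$\|\nabla(u-U_k[\tilde a])\|_r+\|F_k[\tilde a]\|_r\le CA\psi(t)\qquad(1\le r\le1/\varepsilon).\tag{20}$$
Indeed, if $t\le\frac12$, then $R\ge2$ and Proposition 11 applies. If $t\ge\frac12$, estimate each term separately, using (19), (17) and $\|W_i\otimes W_m\|_r\le CAt^{i+m}$.

*Pressure.* Let $\pi=p-\sum_{j\le k}\Pi_j[\tilde a]$, and let $1\le r\le1/(2\varepsilon)$. By (8) and (20), $\operatorname{osc}(\pi,r)\le CA\psi(t)$. We claim that, with $c$ as in (9),
$$\|1_D(\pi-c)\|_r\le CA\psi(t).\tag{21}$$
If $k\ge2$, or if $t\le1$, the sum in (9) is dominated by a geometric series, and (21) follows.

For $k=1$ and $t\ge1$ we need a better bound on the oscillation. Apply (8) to $W_1[\tilde a]=T\tilde a_1$, with $B$ the constant gradient of $\tilde a_1$ in $\mathbb R^3_+$. By (4), and since $D\setminus\mathbb R^3_+$ lies in a layer of thickness one,
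$$\operatorname{osc}(\Pi_1[\tilde a],r)\le CAr^{-1/2}.\tag{22}$$
By (8) and (19), $\operatorname{osc}(p,r)\le CAt^{-1}$ for $t\ge1$. So $\operatorname{osc}(\pi,r)\le CA(t^{-1}+r^{-1/2})$ for $t\ge1$. The scales with $t\ge1$ therefore contribute at most $CA$ to (9). This proves (21).

*The Lipschitz bound.* By (9) and (22), $\|1_D(\Pi_1[\tilde a]-c')\|_r\le CA$ for some $c'$ independent of $r$. Combine this with (17), (20) and (21) for $k=1$. We get
$$\|\nabla u\|_r+\|1_D(p-c_0)\|_r\le CA.\tag{23}$$

*Scaling back.* Put $a_j=\varepsilon^{-j-1}\tilde a_j$. By the choice of weights,
$$\varepsilon^{-1}W_j[\tilde a]=\varepsilon^jW_j[a],\qquad\varepsilon^{-2}\Pi_j[\tilde a]=\varepsilon^{j-1}\Pi_j[a].$$
In the original variables, $t$ becomes $r/\lambda$ and $A$ becomes $\varepsilon^{-2}A=M\lambda^{-3/2}$. Also $|a_j|\le CM\lambda^{-j-1/2}$. Finally,
$$\psi(t)\le t^{k-1+\gamma}\quad(0\le\gamma\le1),\qquad M\lambda^{-s}\le C(M+M^{1+2s})\quad(0\le s\le k+\tfrac32).$$
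So (23) gives (2), and (20) and (21) give (3). The bound on $a_j$ follows in the same way. ∎

**Remark.** I do not claim that the exponent $4$ in (2) is optimal, but it is the one dictated by scaling. Let $v$ be an entire Navier–Stokes solution in $\Omega$ with $\nabla v\in L^2$. Then $u=\varepsilon^{-1}v(\cdot/\varepsilon)$ has $M=O(\varepsilon^{-1/2})$, while $\|\nabla u\|_{\varepsilon\rho}=\varepsilon^{-2}\|\nabla v\|_\rho$. A bound $o(M^4)$ as $M\to\infty$ would therefore force $v=0$. That would solve the analogue in $\Omega$ of Leray's Liouville problem.

## 6. Proof of Theorem 4

We localize the duality proof of the improved Poincaré inequality in John domains [DD]. Let $J=J_{2r}(0)$, with centre $x_0$, and let $\delta(y)=\operatorname{dist}(y,\partial J)$. The pressure $p$ is harmonic in $J$ and belongs to $L^2(J)$.

Let $\xi$ be the John curve from $x$ to $x_0$. We bound $|\nabla p(\xi(t))|$ by the mean of $|\nabla p|$ over the ball with centre $\xi(t)$ and radius $\delta(\xi(t))/2$. For $y$ in this ball,
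$$\delta(y)\simeq\delta(\xi(t)),\qquad t\le2L\delta(y),\qquad|x-y|\le\Lambda\delta(y),$$
where $\Lambda=2L^2+1$. Integrating in $t$ and using Fubini's theorem gives
$$|p(x)-p(x_0)|\le C\int_{\{y\in J:\,|x-y|\le\Lambda\delta(y)\}}|\nabla p(y)|\,\delta(y)^{1-d}\,dy .$$

Let $r\le s<s'\le2r$, and put $\Gamma=\{y\in J:\operatorname{dist}(y,Q_s)\le\Lambda\delta(y)\}$. Let $\mathcal M$ be the Hardy–Littlewood maximal operator. For $f\ge0$ supported in $\Omega\cap Q_s$, the last estimate gives
$$\int f\,|p-p(x_0)|\le C\int_\Gamma\delta|\nabla p|\,\mathcal Mf .$$
Hence $\|p-p(x_0)\|_{L^2(\Omega\cap Q_s)}\le C\|\delta\nabla p\|_{L^2(\Gamma)}$.

Let $B_y$ be the ball with centre $y$ and radius $\delta(y)/2$. Since $\nabla p=\Delta u$ and $u$ is biharmonic,
$$\delta(y)^2|\nabla p(y)|^2\le\frac C{|B_y|}\min\Big\{\int_{B_y}|\nabla u|^2,\ \delta(y)^{-2}\int_{B_y}|u|^2\Big\}.$$
For $y\in\Gamma$ with $(\Lambda+1)\delta(y)\le s'-s$ we have $B_y\subset Q_{s'}$, and we use the first bound. For the other $y\in\Gamma$ we use the second. Fubini's theorem gives
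$$\|p-p(x_0)\|_{L^2(\Omega\cap Q_s)}\le C\|\nabla u\|_{L^2(Q_{s'})}+\frac C{s'-s}\|u\|_{L^2(Q_{4r})}.\tag{24}$$

Now test the equation with $\eta^2u$, where $\eta\in C_c^\infty(Q_{(s+s')/2})$, $\eta=1$ on $Q_s$, and $|\nabla\eta|\le C/(s'-s)$. Use (24) with $(s+s')/2$ in place of $s$, and then Young's inequality. We obtain
$$E(0,s)\le\tfrac18E(0,s')+C(s'-s)^{-2}\int_{Q_{4r}}|u|^2 .$$
Iterating along $s_i=2r-2^{-i}r$ gives $E(0,r)\le Cr^{-2}\int_{Q_{4r}}|u|^2$. ∎
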